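\documentclass[a4paper]{report}

\usepackage{amsmath, amssymb, amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\Set}{\cat{Set}}
\newcommand{\Eff}{\cat{Eff}}
\newcommand{\RT}{\cat{RT}}
\newcommand{\St}{\cat{St}}
\newcommand{\B}{\cat{B}}
\newcommand{\E}{\cat{E}}
\newcommand{\F}{\cat{F}}
\newcommand{\G}{\cat{G}}
\newcommand{\M}{\cat{M}}
\newcommand{\U}{\cat{U}}
\newcommand{\V}{\cat{V}}
\newcommand{\pw}{\mathcal{P}}
\newcommand{\trip}{\mathsf{P}}
\newcommand{\HAH}{\mathrm{HAH}}
\newcommand{\sub}{\subseteq}
\newcommand{\iso}{\cong}
\newcommand{\eqv}{\simeq}
\newcommand{\set}[2]{\{#1 \mid #2\}}
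\newcommand{\tup}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Cl}{Cl}

\title{Assemblies, Triposes and\\ Toposes of Classical Origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagenumbering{roman}
\maketitle

\section*{Summary}

We show that sheaves and realizability do not supply models for all
consistent theories in intuitionistic higher-order logic, whatever
classical universe they are built over.  Call a topos \emph{of
classical origin} if it can be reached from Boolean toposes by sheaf
constructions, triposes and filtered colimits along logical functors.
We find a consistent sentence of higher-order arithmetic that holds in
no non-degenerate topos of classical origin.  It holds in a two-valued,
locally small topos whose double-negation sheaves are the ordinary
sets.

The obstruction is a positive form of Hartogs' lemma, which we prove in
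every topos of classical origin.  The model is made by gluing a minimal
constructible universe to a realizability topos, and then placing the
result inside a slice of a two-valued topos.

It follows that the two constructions of the effective topos, from a
tripos and from assemblies, have different scope.  Exact completions of
assemblies over Boolean toposes provide models for every consistent
higher-order theory, and triposes over Boolean toposes do not.  It also
follows that the axiom of multiple choice, or WISC, is refuted by a
single consistent sentence of higher-order arithmetic, and that it
fails in the free topos.

\tableofcontents
\newpage
\pagenumbering{arabic}

\chapter{Introduction}

\section{Background}

The subject of this paper is the range of the standard methods for
building models of intuitionistic higher-order logic.  We first explain
the question, then state the answer and describe its proof.

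\subsection{Motivation}

The effective topos $\Eff$ can be built from the category of sets in
two ways.
\begin{enumerate}
\item One forms a \emph{tripos}, a fibration of predicates with a
  generic object, and takes its partial equivalence relations
  \cite{hjp,hyland}.
\item One forms the regular category of \emph{assemblies}, and takes
  its exact completion by splitting the equivalences in its allegory
  of relations \cite{cfs}.
\end{enumerate}
Lawler \cite{lawler} relates these by an equivalence between regular
fibrations and regular equipments, with the aim of a structural account
of realizability.  His comparison takes place at the level of regular
logic.  It leaves open how much higher-order logic either method can
reach.

The first method is known to reach a great deal.  It includes
Heyting-valued models and the many variants of realizability, both
intuitionistic and classical \cite{oosten,miquel}.  Together with
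sheaves on sites and filter quotients it is the main source of
independence results in constructive mathematics.  So it is natural to
ask whether \emph{every} consistent theory has a model that is built
from a classical universe by these means.

If the universe has to be $\Set$ then the answer is no, for a reason
that has nothing to do with intuitionism.  A false arithmetical
sentence may be consistent, and yet fail in every Grothendieck or
realizability topos.  The question becomes interesting when the
universe may be any Boolean topos, with or without choice, and with
natural numbers as non-standard as we like.  Every classically
consistent theory then has a model, and what is at issue is whether the
constructions account for all the ways in which a topos can fail to be
classical.

\section{Outline}

\subsection{Development and results}

We will prove that they do not.  Write $\HAH$ for intuitionistic
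higher-order arithmetic.  The toposes \emph{of classical origin} are
defined precisely in def.~\ref{dfn:origin}.

\begin{mainthm}
  There is a sentence $\varphi$ of $\HAH$ such that
  \begin{enumerate}
  \item $\varphi$ holds in every topos of classical origin, and in
    every topos that satisfies the axiom of multiple choice;
  \item $\neg\varphi$ holds in a two-valued, locally small topos whose
    topos of double-negation sheaves is $\Set$.
  \end{enumerate}
\end{mainthm}

The second method has no such limitation.  Every small topos embeds
logically in one that is the exact completion of its assemblies
(prop.~\ref{prp:assemblies}).  So the two constructions, which agree in
the case of $\Eff$, are separated in general by the sentence $\varphi$.

The idea is as follows.  Constructively there need not be any large
linearly ordered ordinals.  But we show that in a topos of classical
origin every object $X$ has a well-founded relation $W$ such that each
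map $W \to X$ takes the same value at two related elements.  This
forces every Boolean subtopos to have ordinals that are large \emph{as
seen from} a neighbouring subtopos.  Now suppose that the neighbour
behaves like a realizability topos, in which the subquotients of the
object of realizers are closed under $X \mapsto 2^X$.  Then the passage
from one constructible cardinal to the next never leads from a small
ordinal to a large one.  So the Boolean subtopos must have infinitely
many constructible cardinals above its continuum.  The sentence
$\varphi$ records this conclusion, and we refute it using a universe
that is too short.

\subsection{Detailed outline}

Chapter~\ref{cha:toposes} fixes notation, defines the toposes of
classical origin and proves the embedding result for assemblies.
Chapter~\ref{cha:wf} proves our form of Hartogs' lemma, defines
$\varphi$, and deduces the first half of the theorem.

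Chapter~\ref{cha:example} constructs the counterexample in three steps.
A gluing gives a topos in which $\varphi$ is not true.  A logical
extension of this receives a left exact functor from $\Set$.  That
functor is then used to build a two-valued topos, in which $\varphi$
must be false.  Chapter~\ref{cha:conclusions} compares our results with
earlier ones and lists some questions that remain.

\chapter{Toposes, triposes and assemblies}
\label{cha:toposes}

This chapter collects the constructions that we want to compare.  We
work in ZFC.  A \emph{topos} is an elementary topos with a natural
numbers object $N$, and $\pw X$ is the power object of $X$.  We use the
internal language freely, together with the fact that logical functors
preserve its interpretation.  General references are
\cite{elephant,ls}.

\section{Constructions on toposes}

\subsection{Subtoposes and gluing}

A subterminal object $u$ of $\E$ determines an open subtopos $\E/u$,
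with topology $p \mapsto (u \to p)$, and a \emph{closed complement},
with topology $p \mapsto p \vee u$.  The latter consists of the objects
$X$ for which $X \times u \to u$ is invertible.

If $H \colon \U \to \V$ is a left exact functor between toposes, then
the triples $(X, J, X \to HJ)$ form a topos $\Gl(H)$.  It has $\U$ as
an open subtopos, with direct image $J \mapsto (HJ,J,1_{HJ})$, and $\V$
as the closed complement, with inverse image $(X,J,X \to HJ) \mapsto X$
\cite[A4.5]{elephant}.

A geometric morphism $f \colon \E' \to \E$ is \emph{bounded} by an
object $B$ of $\E'$ if every object of $\E'$ is a subquotient of some
$f^*I \times B$.  The domains of such morphisms are the toposes of
sheaves on internal sites in $\E$ \cite[B3.3]{elephant}.  Slices and
subtoposes are examples, with $B = 1$.

\subsection{Triposes}

\begin{dfn}[{\cite{hjp,pittsthesis}}]
  A \emph{tripos} $\trip$ over a topos $\B$ is a $\B$-indexed Heyting
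  prealgebra such that reindexing has both adjoints, these satisfy the
  Beck--Chevalley condition for pullbacks, and there is a
  \emph{generic predicate}, of which every predicate is a reindexing.
\end{dfn}

We write $\B[\trip]$ for the topos of partial equivalence relations in
$\trip$.  The following is all that we need to know about it.

\begin{prp}[{\cite{pittsthesis}, \cite[section~2]{fs}}]
  \label{prp:constant}
  There is a left exact functor $\Delta \colon \B \to \B[\trip]$ such
  that $\trip \eqv \Sub(\Delta -)$ and every object of $\B[\trip]$ is a
  subquotient of some $\Delta I$.  In particular there is a subobject
  $T \sub \Delta\Sigma$ such that every subobject of $\Delta I$ is the
  pullback of $T$ along $\Delta p$ for some $p \colon I \to \Sigma$.
\end{prp}

We say that such a $p$ \emph{codes} the subobject.  The tripos is
\emph{regular} if $\Delta$ preserves epimorphisms, as it must when
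these split in $\B$.  This is the usual hypothesis under which triposes
are iterated \cite{pittsthesis,fs}.

\begin{dfn}
  \label{dfn:origin}
  The toposes \emph{of classical origin} form the least class such
  that
  \begin{enumerate}
  \item it contains $\B[\trip]$ for every Boolean topos $\B$ and every
    tripos $\trip$ over $\B$ (and hence contains $\B \eqv \B[\Sub]$);
  \item with $\E$ it contains $\E[\trip]$ for every regular tripos
    $\trip$ over $\E$;
  \item with $\E$ it contains the domain of every bounded geometric
    morphism into $\E$;
  \item it is closed under filtered colimits along logical functors.
  \end{enumerate}
\end{dfn}

The last two clauses give closure under filter quotients.

\section{Assemblies}

In $\Eff$ the double-negation sheaves are the sets, and the assemblies
are their subobjects.  So in any topos we will use the word
\emph{assembly} for a $\neg\neg$-separated object.  The assemblies form
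a regular category, with a faithful functor to the Boolean topos of
$\neg\neg$-sheaves.  Their inclusion into the topos is regular, fully
faithful and full on subobjects.  The topos is therefore their exact
(ex/reg) completion as soon as every object is a quotient of an
assembly \cite{carboni}, \cite[section~2]{berg}.

The next proof adapts the use of generic decidable covers in
\cite{freyd,qd}.

\begin{prp}
  \label{prp:assemblies}
  Every small topos has a conservative logical functor to a topos that
  is the exact completion of its assemblies.
\end{prp}
\begin{proof}
  Let $X$ be an object of $\E$.  Let $\cat{D}$ be the internal category
  of finite lists of elements of $X$, a morphism being an injection of
  index sets that preserves entries.  It has an initial object, and
  every span in it can be completed to a commuting square.  So the
  inhabited sieves form a topology on $\cat{D}^{\mathrm{op}}$.  Its
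  topos of sheaves $\E_X$ is connected and atomic over $\E$, which
  means that the inverse image $\E \to \E_X$ is fully faithful and
  logical \cite[C3.5]{elephant}.

  The functor that sends a list to its index set is a decidable
  presheaf, since its values are decidable and its transition maps are
  injective.  Taking entries maps it to the constant presheaf at $X$.
  This map is locally surjective, because any element of $X$ can be
  appended to any list.  Hence $X$ becomes a quotient of a decidable
  object in $\E_X$.

  Do this for each object of $\E$ in turn, taking colimits at limit
  stages, and then repeat the whole process $\omega$ times.  All of the
  functors involved are faithful and logical.  In the colimit every
  object is a quotient of a decidable object, and decidable objects are
  assemblies.
\end{proof}

\chapter{Well-founded relations}
\label{cha:wf}

In this chapter we find a property shared by all toposes of classical
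origin.  As first stated it quantifies over objects.  In
section~\ref{sec:sentence} we extract from it a sentence of $\HAH$.

\section{Hartogs toposes}

\subsection{Basic definitions}

Let $<$ be a binary relation on an object $W$.  A subobject $U \sub W$
is \emph{progressive} if $\forall v < w.\, v \in U$ implies $w \in U$.
There is a least such subobject, and the relation is
\emph{well-founded} if this is all of $W$.  Maps out of $W$ can then be
defined by recursion.

\begin{dfn}
  A well-founded relation $(W,<)$ is a \emph{Hartogs relation} for $X$
  if
  \[
    \forall g \in X^W \; \exists v,w \in W.\ v < w \wedge g(v) = g(w)
  \]
  holds.  A \emph{Hartogs topos} is one in which every object has a
  Hartogs relation.
\end{dfn}

The transitive closure of a Hartogs relation is again one, and logical
functors preserve Hartogs relations.

\begin{lem}
  \label{lem:boolean}
  In a Boolean topos every object has a Hartogs relation that is a
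  well-ordering.
\end{lem}
\begin{proof}
  This is Hartogs' lemma.  The isomorphism classes of well-orderings of
  subsets of $X$ form a well-ordered object with no injection into
  $X$.  By excluded middle, any map from it to $X$ identifies two
  distinct elements.
\end{proof}

\begin{lem}
  \label{lem:geometric}
  Let $f \colon \E' \to \E$ be a geometric morphism.
  \begin{enumerate}
  \item $f^*$ preserves well-founded relations.
  \item If $f$ is bounded by $B$, and $W$ is a Hartogs relation for
    $f_*\pw(B \times X)$, then $f^*W$ is a Hartogs relation for $X$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $U \sub f^*W$ be progressive.  By adjointness there is a largest
  $U' \sub W$ with $f^*U' \sub U$.  Put $U'' = \set{w}{\forall v<w.\,
  v \in U'}$.  The sequent $w \in U'' \wedge v<w \vdash v \in U'$ is
  preserved by $f^*$, so that $f^*U'' \sub U$ and $U'' \sub U'$.  Thus
  $U'$ is progressive, whence $U' = W$ and $U = f^*W$.

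  For the second part, present $X^{f^*W}$ as a quotient of $D \sub f^*I
  \times B$.  The graph of evaluation $D \times f^*W \to X$ is a
  subobject of $f^*(I \times W) \times B \times X$, and so transposes
  to a map $h \colon I \times W \to f_*\pw(B \times X)$.  By hypothesis
  the object
  \begin{equation}
    \label{eq:collisions}
    Q = \set{(i,v,w)}{v<w \wedge h(i,v) = h(i,w)}
  \end{equation}
  covers $I$, and so $f^*Q$ covers $f^*I$.  If $(i,b) \in D$ and
  $(i,v,w) \in f^*Q$, then the function named by $(i,b)$ agrees at $v$
  and $w$.
\end{proof}

\subsection{Hartogs relations in triposes}

The functor $\Delta$ of a tripos has no right adjoint in general, so
the first part of the last proof is not available.  In realizability
models well-foundedness is usually established with a fixed-point
combinator.  The following argument needs only the generic predicate.
It is Yablo's paradox \cite{yablo} with falsity replaced by an
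arbitrary conclusion, as in Curry's.

\begin{prp}
  \label{prp:tripos}
  Let $\trip$ be a tripos over $\B$ and $(W,<)$ a transitive
  well-founded relation in $\B$.  Suppose either that $\trip$ is
  regular, or that $\B$ is Boolean and $W$ is well-ordered.  Then
  \begin{enumerate}
  \item $\Delta W$ is well-founded;
  \item if $W$ is a Hartogs relation for $\Sigma^J$, then $\Delta W$ is
    a Hartogs relation for every subquotient $X$ of $\Delta J$.
  \end{enumerate}
\end{prp}
\begin{proof}
  Let $U \sub \Delta W$ be progressive, and let $p \colon W \to \Sigma$
  code it.  Let $m \colon \pw(\Sigma \times \Sigma) \to \Sigma$ code
  the subobject of those $s \in \Delta\pw(\Sigma\times\Sigma)$ for
  which
  \[
    \forall x,y \in \Delta\Sigma.\
    (x,y) \mathrel{(\Delta{\in})} s \to (T(x) \to T(y))
  \]
  By recursion in $\B$, define $g \colon W \to \Sigma$ so that
  \[
    g(w) = m(s(w)) \qquad\text{where}\qquad
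    s(w) = \set{(g(v),p(v))}{v<w}
  \]
  and let $G \sub \Delta W$ be the subobject coded by $g$.  The map
  \[
    \set{(v,w)}{v<w} \longrightarrow \set{(x,y,w)}{(x,y) \in s(w)}
    \qquad (v,w) \mapsto (g(v),p(v),w)
  \]
  is an epimorphism.  In the Boolean case it is split by choosing the
  least $v$.  So in either case $\Delta$ takes it to an epimorphism,
  and in $\B[\trip]$ we have
  \begin{equation}
    \label{eq:yablo}
    G(w) \leftrightarrow \forall v<w.\, (G(v) \to U(v))
  \end{equation}
  The relation on $\Delta W$ is transitive, since $\Delta$ is left
  exact.  Suppose $G(w)$, and let $v<w$.  Then $G(v)$ follows from
  \eqref{eq:yablo} and transitivity, and so $U(v)$ follows from
  \eqref{eq:yablo}.  As $U$ is progressive, we get $U(w)$.  This shows
  that $G(w) \to U(w)$ for all $w$.  But then the right-hand side of
  \eqref{eq:yablo} is always true.  So $G$, and therefore $U$, is all
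  of $\Delta W$.

  For the second part, note that $X$ embeds in $\pw\Delta J$, by
  sending an element to its set of representatives.  Present
  $X^{\Delta W}$ as a quotient of $D \sub \Delta I$.  Evaluation $D
  \times \Delta W \to \pw\Delta J$ determines a subobject of $\Delta(I
  \times W \times J)$.  Take a code for this, and transpose it to $h
  \colon I \times W \to \Sigma^J$.  With $Q$ as in
  \eqref{eq:collisions}, the projection $Q \to I$ is an epimorphism,
  and in the Boolean case it is split.  So $\Delta Q$ covers $\Delta
  I$.  The two pullbacks of our subobject to $\Delta(Q \times J)$ have
  the same code.  Hence, if $i \in D$ and $(i,v,w) \in \Delta Q$, then
  the function named by $i$ agrees at $v$ and $w$.
\end{proof}

\begin{thm}
  \label{thm:hartogs}
  Every topos of classical origin is a Hartogs topos.
\end{thm}
\begin{proof}
  Clauses 1 and 2 of def.~\ref{dfn:origin} are dealt with by
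  lemma~\ref{lem:boolean} and prop.~\ref{prp:tripos}, and clause 3 by
  lemma~\ref{lem:geometric}.  An object of a filtered colimit comes
  from some stage, and the image of a Hartogs relation for it there is
  one in the colimit.
\end{proof}

\subsection{The axiom of multiple choice}

We use this axiom in the weaker of its two forms, which is also known
as WISC \cite[section~3]{berg}.  It says that for each family
$(Y_i)_{i \in I}$ there is a family of surjections $q_c \colon D_c \to
Y_{i(c)}$ such that, internally, for every $i$ and every surjection
onto $Y_i$, some $q_c$ with $i(c) = i$ factors through that surjection.
The use of W-types in the next proof follows the construction of large
ordinals in \cite{berg,ps}.

\begin{prp}
  \label{prp:amc}
  A topos that satisfies the axiom of multiple choice is a Hartogs
  topos.
\end{prp}
\begin{proof}
  Apply the axiom to the family of all subsets of $X$.  Let $W$ be the
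  W-type of the resulting family $(D_c)_c$, with the well-founded
  relation `is an immediate subtree of'.  Given $g \colon W \to X$, let
  $Y$ be its image.  Then there are a surjection $q_c \colon D_c \to Y$
  and a map $t \colon D_c \to W$ with $gt = q_c$.  Put $w = \sup_c(t)$.
  Since $g(w) \in Y$, there is a $d \in D_c$ with $g(t(d)) = g(w)$, and
  $t(d) < w$.
\end{proof}

\section{A sentence of higher-order arithmetic}
\label{sec:sentence}

\subsection{Tall well-orderings}

In this subsection we reason in a Boolean topos.  Put $C = 2^N$, and
suppose that $\prec$ well-orders $C$.  An \emph{extension} of $\prec$
is a well-ordered object $\Lambda$, with no greatest element, that has
$(C,\prec)$ as a proper initial segment.  We identify each element of
$\Lambda$ with the segment below it, and $N$ with the first $\omega$
elements.  Then
\[
  Z = \set{(x,n) \in C \times N}{x(n) = 1}
\]
is a binary relation on $\Lambda$.

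In $\Set$ an extension is a limit ordinal, and so determines a level
$L_\Lambda[Z]$ of G\"odel's hierarchy relative to $Z$.  The elements of
this level are named by the \emph{terms} of the usual ramified language
\cite{cohen}.  A term is a tuple $(\beta,\chi,t_1,\ldots,t_n)$, where
$\beta \in \Lambda$, $\chi$ is a formula in $\in$ and $Z$, and the
$t_i$ are terms with first entries less than $\beta$.  It names the
subset of $L_\beta[Z]$ defined by $\chi(x,t_1,\ldots,t_n)$.  The
satisfaction relation `$L_\beta[Z] \models \chi(t_1,\ldots,t_n)$' is
the unique solution of a recursion on $\beta$ and $\chi$, whose clauses
mention only elements of $\Lambda$, formulas, terms and $Z$.

Terms are finite trees labelled in $\Lambda \times N$, so they form a
well-ordered object.  The recursion therefore makes sense for any
extension in any Boolean topos.  Each term $t$ then gives a relation
$R_t$ on $\Lambda$.  It consists of the pairs $(\alpha,\alpha')$ such
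that, at some level, the pair of the ordinals $\alpha$ and $\alpha'$ is
satisfied to belong to $t$.  We call these the \emph{constructible
relations}.  In $\Set$ they are exactly the relations on $\Lambda$ that
belong to $L_\Lambda[Z]$.  In other toposes we will use nothing about
them beyond their definition.

\begin{dfn}
  \label{dfn:tall}
  Define initial segments $J_0 \sub J_1 \sub \cdots$ of an extension
  $\Lambda$ as follows.  Put $J_0 = C$.  Let $J_{k+1}$ be the least
  $\alpha \in \Lambda \setminus J_k$ such that no constructible
  relation is a surjection from $J_k$ onto $\alpha$, or $\Lambda$
  itself if there is none.  The extension is \emph{tall} if $J_k \neq
  \Lambda$ for all $k \in N$.
\end{dfn}

\begin{lem}
  \label{lem:skolem}
  If $\prec$ has a tall extension, then it has one that is in bijection
  with $C$.
\end{lem}
\begin{proof}
  Let $\Lambda$ be tall.  Consider the structure whose sorts are $N$,
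  $\Lambda$, the terms and the lists of terms.  Equip it with the
  ordering, $Z$, the operations that assemble and take apart terms and
  lists, the satisfaction relation, and the map $k \mapsto J_k$.  Each
  sort is well-ordered, so there are canonical Skolem functions.  The
  closure of $N$ and $C$ under these is an elementary substructure.  It
  has the cardinality of $C$, because it is well-ordered and is a
  quotient of the object of finite lists from $C + N$.

  Its elements of the second sort form an extension $\Lambda_0$, and
  its terms are exactly the terms over $\Lambda_0$.  Its satisfaction
  relation obeys the recursion clauses, and so is that of $\Lambda_0$.
  The clauses of def.~\ref{dfn:tall} are first-order in this structure,
  so $\Lambda_0$ is tall.
\end{proof}

Say that $\prec$ is \emph{short} if it has no tall extension that is in
bijection with $C$.  This is a single statement of the internal
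language.  By the lemma, it implies that no extension is tall.

\subsection{Bottlenecks}

Let $a \leq u$ be subterminal objects of a topos $\E$.  Write $\U$ and
$\V$ for the toposes of sheaves for the topologies
\[
  p \mapsto (u \to p \vee a) \qquad\text{and}\qquad p \mapsto p \vee u
\]
respectively.  They are the open and closed parts into which $u$
divides the closed complement of $a$.  If $i$ and $c$ are their
inclusions into $\E$, we get a left exact functor $H = c^*i_* \colon \U
\to \V$.

\begin{dfn}
  \label{dfn:bottleneck}
  A \emph{bottleneck} in $\E$ is a triple $(a,u,\prec)$, with $a \leq
  u$ as above, such that
  \begin{enumerate}
  \item[(B1)] $\U$ is Boolean, and $\prec$ is a short well-ordering of
    $C = 2^N$ in $\U$;
  \item[(B2)] $H$ preserves the natural numbers object;
  \item[(B3)] $\V$ satisfies `for every $D \sub HC$, the set $2^D$ is a
    subquotient of $HC$'.
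  \end{enumerate}
  It is \emph{trivial} if $u = 1$, that is, if $\V$ is degenerate.
\end{dfn}

The finite limits, power objects and natural numbers of a sheaf
subtopos, and the associated sheaf functor, are all constructed from
the topology by operations of the internal language.  When $\U$ is
Boolean, $C$ is the object of closed subsets of $N$, so that $\prec$ is
a subset of $\pw N \times \pw N$.  Condition (B2) says that $HN$
satisfies Peano's axioms in $\V$.  So the definition translates into a
formula $\mathrm{Bot}(a,u,\prec)$ of $\HAH$, which is satisfied at a
stage $Y$ by exactly the bottlenecks of $\E/Y$.

\begin{dfn}
  The sentence $\varphi$ is
  \[
    \forall a,u \in \Omega \;\, \forall {\prec} \in \pw(\pw N \times \pw N).\
    \mathrm{Bot}(a,u,\prec) \to u
  \]
  It holds in $\E$ if and only if every bottleneck in every slice of
  $\E$ is trivial.
\end{dfn}

\begin{thm}
  \label{thm:valid}
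  The sentence $\varphi$ holds in every Hartogs topos.
\end{thm}
\begin{proof}
  Slices of Hartogs toposes are Hartogs, by lemma~\ref{lem:geometric}.
  So it suffices to take a bottleneck in a Hartogs topos $\E$ and
  derive a contradiction in the internal logic of $\V$.

  By (B2) and left exactness, $H$ preserves $0$, which is the equalizer
  of $0,1 \colon 1 \to N$.  It also preserves $2$, which is the fibre
  of the predecessor map over $0$.  Call a set in $\V$ \emph{small} if
  it is a subquotient of $HC$.  Subquotients of small sets are small,
  and so are binary products, since $HC \times HC \iso HC$.  If $X$ is
  a quotient of $D \sub HC$ then $2^X$ embeds in $2^D$.  So by (B3), if
  $X$ is small then so is $2^X$.

  \emph{A large extension.}  By lemma~\ref{lem:geometric} there is a
  well-founded $W$ in $\E$ such that $c^*W$ is a Hartogs relation for
  $\pw HC$.  By the same lemma $i^*W$ is well-founded.  As $\U$ is
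  Boolean, $i^*W$ has a rank function into a well-ordered object
  $\Lambda'$.  Let $\Lambda$ be the ordered sum $C + \Lambda' + N$,
  which is an extension of $\prec$.  Transposing the rank function to
  $W \to i_*\Lambda$ and applying $c^*$ gives a map $\rho \colon c^*W
  \to H\Lambda$ that preserves the relation $<$.  This relation is
  irreflexive on $H\Lambda$, because $H$ preserves pullbacks and $0$.

  Suppose, in $\V$, that $\pi$ is a partial surjection from $HC$ onto
  $H\Lambda$.  The map $w \mapsto \pi^{-1}(\rho(w))$ from $c^*W$ to
  $\pw HC$ takes the same value at some $v<w$.  Then $\rho(v) =
  \rho(w)$, which is impossible.  So $\V$ satisfies `$H\Lambda$ is not
  small'.

  \emph{Coding its segments.}  Now work in $\U$, with the segments
  $J_k$ of def.~\ref{dfn:tall}.  For $\alpha \in J_{k+1}$ define
  $S(k,\alpha) \sub J_k \times J_k$ as follows.  If $\alpha \in J_k$,
  it is $\{(\alpha,\alpha)\}$.  Otherwise there is a least term $t$
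  such that $R_t$ is a surjection $f \colon J_k \to \alpha$, and we put
  \[
    S(k,\alpha) = \set{(x,y)}{f(x) < f(y)}
  \]
  This relation is irreflexive and determines the order type of
  $\alpha$.  Hence $S(k,-)$ is injective on $J_{k+1}$.  Put
  $S(k,\alpha) = \varnothing$ for $\alpha \notin J_{k+1}$, and let
  $\sigma \colon N \times \Lambda \times \Lambda^2 \to 2$ be the
  characteristic function of $S$.  Let $d(k,\alpha,\alpha')$ be the
  least pair in $J_k^2$ at which $S(k,\alpha)$ and $S(k,\alpha')$
  differ, or the least pair of all if there is none.  Then, writing $d$
  for $d(k,\alpha,\alpha')$, we have $d \in J_k^2$ and
  \[
    \alpha,\alpha' \in J_{k+1} \;\wedge\;
    \sigma(k,\alpha,d) = \sigma(k,\alpha',d)
    \;\vdash\; \alpha = \alpha'
  \]

  \emph{Induction.}  These two facts are Horn sequents about $\sigma$,
  $d$ and the subobject $J \sub N \times \Lambda$ with fibres $J_k$.
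  So they are preserved by $H$.  Write $J'_k$ for the fibres of $HJ
  \sub N \times H\Lambda$.  Then $\V$ satisfies, for all $k \in N$,
  that $\alpha \mapsto H\sigma(k,\alpha,-)$ is an injection
  \[
    J'_{k+1} \longrightarrow 2^{J'_k \times J'_k}
  \]
  Since $J'_0 \iso HC$, induction in $\V$ shows that every $J'_k$ is
  small.  The induction is legitimate, because the smallness of a
  subset of $H\Lambda$ is expressed by a quantifier over $\pw(HC \times
  H\Lambda)$.

  But $\Lambda$ is not tall, by (B1) and lemma~\ref{lem:skolem}.  The
  least $k$ with $J_k = \Lambda$ is thus a global element $k_0 \colon 1
  \to N$ of $\U$.  As $H$ preserves pullbacks, $J'_{Hk_0} = H\Lambda$.
  So $H\Lambda$ is small, and this is the contradiction we wanted.
\end{proof}

\chapter{The counterexample}
\label{cha:example}

We now construct a topos in which $\varphi$ is false.  The first
section produces a non-trivial bottleneck.  That alone shows $\varphi$
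to be unprovable, but the topos in question has a dense Boolean open
subtopos, and so satisfies $\neg\neg\varphi$.  The second section
removes this defect, and the third draws the consequences.

\section{A non-trivial bottleneck}

\subsection{A short universe}

\begin{prp}
  \label{prp:short}
  There is a transitive set $M$ of cardinality $2^{\aleph_0}$,
  containing every subset of $\omega$, such that the sets and functions
  in $M$ form a Boolean topos $\M$ in which epimorphisms split and $C$
  has a short well-ordering.
\end{prp}
\begin{proof}
  Let $\prec$ well-order $C$ in $\Set$ with type $\kappa =
  2^{\aleph_0}$.  The ordinal $\kappa^{+\omega}$ is a tall extension,
  since there $J_k \leq \kappa^{+k}$.  Let $\gamma$ be the least tall
  ordinal and put $M = L_\gamma[Z]$.  By lemma~\ref{lem:skolem}, $M$
  has cardinality $\kappa$.  Every subset of $\omega$ is a section of
  $Z$, and so lies in $M$.

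  The segments $J_k$ of $\gamma$ increase strictly, because identity
  maps are constructible, and they are cardinals of $M$.  Let $\lambda$
  be their supremum.  They remain cardinals in $L_\lambda[Z]$, so by
  induction the $k$-th segment of $\lambda$ is at most $J_k$.  Thus
  $\lambda$ is tall, and $\lambda = \gamma$.

  As a limit level of the hierarchy, $M$ satisfies extensionality,
  pairing, union, infinity and bounded separation, and each of its
  elements is in bijection, in $M$, with an ordinal.  Since $Z \sub
  \kappa \times \omega$, condensation holds for hulls that include
  $\kappa$.  G\"odel's argument \cite[chapter~II]{devlin} therefore
  shows that every subset of $J_k$ in $M$ belongs to $L_{J_{k+1}}[Z]$.
  The $J_k$ are cofinal in $\gamma$, so $M$ satisfies the power set
  axiom.  Hence $\M$ is a Boolean topos in which epimorphisms split,
  and its internal logic is truth in $M$.  It contains $C$ and $\prec$,
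  which can be read off from $Z$.

  Suppose that $\prec$ is not short in $\M$, so that $\M$ has a tall
  extension $\Lambda$ in bijection with $C$.  Every $\omega$-sequence
  in $C$ belongs to $M$, so $\Lambda$ is really well-ordered.  Its
  terms and its satisfaction relation are the same in $M$ as in $\Set$,
  the latter by uniqueness of solutions to the recursion.  So $\Lambda$
  is really tall, and its order type is at least $\gamma$.  It follows
  that every subset of $C \times C$ in $M$ is of the form $R_t$ for a
  term $t$ over $\Lambda$.  But $t \mapsto R_t$ is a function in $M$,
  whose domain has there the cardinality of $C$.  This contradicts
  Cantor's theorem in $M$.
\end{proof}

\subsection{Gluing to a realizability topos}

For a partial combinatory algebra $A$, let $\RT(A)$ be its
realizability topos \cite{oosten}.  Write $\underline{A}$ for the
assembly on $A$ in which each element realizes only itself.  The next
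lemma is a familiar feature of realizability.

\begin{lem}
  \label{lem:rt}
  $\RT(A)$ satisfies `for every $D \sub \underline{A}$, the set $2^D$
  is a subquotient of $\underline{A}$'.
\end{lem}
\begin{proof}
  It is enough to realize
  \[
    \forall D\, \exists R\, \forall S.\
    (\forall n \in D.\ n \in S \vee n \notin S) \to
    \exists e\, \forall n \in D.\, (n \in S \leftrightarrow R(e,n))
  \]
  where $n$ and $e$ range over $\underline{A}$.  For then $e \mapsto
  R(e,-) \cap D$, restricted to those $e$ for which this subset of $D$
  is decidable, maps onto $2^D$.

  Subset variables range over functions into the set of subsets of $A$,
  and quantifiers over them are realized uniformly.  Given $D$, let
  $R(e,n)$ be the set of $d \in D(n)$ such that $e\,n\,d$ is defined
  and selects the left disjunct.  If $e$ realizes the hypothesis, take
  $e$ itself as the witness.  Let $d \in D(n)$.  If $n \in S$ has a
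  realizer, then $n \notin S$ has none, so that $d$ realizes $R(e,n)$.
  Conversely, if $d'$ realizes $R(e,n)$, then the second component of
  $e\,n\,d'$ realizes $n \in S$.  These operations do not depend on $D$
  or $S$.
\end{proof}

\begin{prp}
  \label{prp:glued}
  There are a partial combinatory algebra $A$ and a left exact functor
  $H \colon \M \to \RT(A)$ such that $\Gl(H)$ has a non-trivial
  bottleneck $(0,u,\prec)$, whose associated functor is $H$.
\end{prp}
\begin{proof}
  Start with a partial combinatory algebra $A_0$ of cardinality
  $2^{\aleph_0}$, such as Kleene's second.  Choose an injection $e
  \colon M \to A_0$ and a bijection $b \colon A_0 \to C$.  By a theorem
  of van Oosten \cite{relrec}, any partial endofunction of a partial
  combinatory algebra becomes representable in another such structure
  on the same set, in such a way that the identity is a decidable
  applicative morphism.  The old representable functions, pairing and
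  numerals can therefore still be used.  Applying this finitely many
  times, we get an algebra $A$ that represents
  \[
    \tup{e(f),e(x)} \mapsto e(f(x)) \qquad
    \tup{e(x),e(y)} \mapsto e((x,y))
  \]
  where $f$ is a function in $M$, and also
  \[
    z \mapsto e(b(z)) \qquad \overline{n} \mapsto e(n)
  \]
  together with the inverses of these last two.

  For $J \in M$, let $HJ$ be the assembly on $J$ in which $x$ is
  realized by $e(x)$ alone.  The first function above makes $H$ a
  functor.  The second shows that it preserves binary products, and it
  clearly preserves equalizers and the terminal object.  The third and
  fourth give $HC \iso \underline{A}$ and $HN \iso N$.

  Let $u$ be the subterminal object of $\Gl(H)$ with open part $\M$.
  Then (B1) holds by prop.~\ref{prp:short}, we have just checked (B2),
  and (B3) is lemma~\ref{lem:rt}.  The bottleneck is non-trivial
  because $\RT(A)$ is non-degenerate.
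\end{proof}

\section{A two-valued topos}

\subsection{Adjoining a copy of the sets}

We will need a left exact functor from $\Set$ into our topos that
preserves the empty set.  The topos $\Gl(H)$ is too small to receive
one, so we enlarge it.  The device is borrowed from the type spaces of
model theory: an element of the new copy of a set $I$ can be inspected
only through countably many subsets of $I$ at a time.

Let $\St$ be the category of metrizable Stone spaces.  It is equivalent
to the category of closed subspaces of Cantor space $C$.  For $Y \in
\St$, the closed subsets of $Y$, including the empty one, form a space
$\Cl(Y) \in \St$ under the Vietoris topology.  The membership relation
is closed in $Y \times \Cl(Y)$.

\begin{prp}
  \label{prp:copy}
  Let $\E$ be a locally small topos.  Suppose given a left exact
  functor $|{-}| \colon \St \to \E$ that takes surjections to
  epimorphisms and the empty space to $0$.  Then there are a locally
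  small topos $\G$, a conservative logical functor $\E \to \G$, and a
  left exact functor $K \colon \Set \to \G$ with $K\varnothing = 0$.
\end{prp}
\begin{proof}
  We define a tripos $\trip$ over $\Set \times \E$.  A predicate on
  $(I,X)$ is a pair $(p,U)$, where $p$ is a function from $I$ to a
  space $Y \in \St$ and $U \sub |Y| \times X$.  For functions
  $p,q,\ldots$ out of $I$, let $[p,q,\ldots]$ be the closure of their
  joint image in the product of their codomains.  Put $(p,U) \vdash
  (q,V)$ if $\E$ satisfies
  \[
    \forall (y,y') \in |[p,q]| \;\, \forall x \in X.\ U(y,x) \to V(y',x)
  \]

  \emph{Connectives.}  Finitely many functions $p_1,\ldots,p_n$ all
  factor through $Y = [p_1,\ldots,p_n]$.  By compactness $Y$ maps onto
  each $[p_i,p_j]$.  So entailment between predicates $(p_i,U_i)$ is
  inclusion between the pullbacks of the $U_i$ to $|Y| \times X$.  It
  follows that $\trip(I,X)$ is a Heyting prealgebra, in which
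  connectives applied to predicates with a common first component $p
  \colon I \to Y$ are computed in $\Sub(|Y| \times X)$.  Reindexing
  along $(f,k)$ sends $(p,U)$ to $(pf,(1 \times k)^*U)$, and preserves
  the connectives.

  \emph{Quantifiers.}  Along a map $(1,k)$ we keep $p$ and quantify $U$
  along $1 \times k$ in $\E$.  Now consider $(f,1)$, where $f \colon I
  \to J$.  Given $p \colon I \to Y$, define $q \colon J \to \Cl(Y)$ by
  letting $q(j)$ be the closure of $p(f^{-1}j)$.  Put
  \begin{align*}
    \exists_f(p,U) &= (q, \set{(S,x)}{\exists y \in S.\ U(y,x)}) \\
    \forall_f(p,U) &= (q, \set{(S,x)}{\forall y \in S.\ U(y,x)})
  \end{align*}
  where $y \in S$ refers to the image of the membership relation under
  $|{-}|$.  We claim that for any $r \colon J \to Y'$,
  \begin{equation}
    \label{eq:closure}
    [p,qf,rf] = \set{(y,S,y')}{(S,y') \in [q,r] \text{ and } y \in S}
  \end{equation}
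  The right-hand side is closed and contains the image of $I$.
  Conversely, take a point $(y,S,y')$ of it, and open neighbourhoods
  $O$ of $y$ and $O'$ of $(S,y')$.  The points of $O'$ whose first
  component meets $O$ form a neighbourhood of $(S,y')$, which must
  contain some $(q(j),r(j))$.  Then $p(i) \in O$ for some $i \in
  f^{-1}j$.  This proves \eqref{eq:closure}.

  Equation \eqref{eq:closure} describes a pullback, so it is preserved
  by $|{-}|$.  Hence both $(p,U) \vdash (rf,V)$ and $\exists_f(p,U)
  \vdash (r,V)$ say that $U(y,x) \to V(y',x)$ whenever $(S,y') \in
  |[q,r]|$ and $y \in S$.  So $\exists_f$ is left adjoint to
  reindexing, and in the same way $\forall_f$ is right adjoint.

  The Beck--Chevalley condition holds for pullbacks in $\Set$, because
  $q(j)$ depends only on the values of $p$ on the fibre over $j$.  It
  holds for pullbacks in $\E$, and for the squares formed from $(f,1)$
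  and $(1,k)$, because quantification in $\E$ commutes with pullback.
  Every pullback in $\Set \times \E$ is pasted together from such
  squares.

  \emph{The generic predicate.}  Every $Y \in \St$ embeds in $C$, so
  every predicate is equivalent to one with $p \colon I \to C$.  This
  is the reindexing of the predicate $(1_C,\in)$ on $(C,\pw|C|)$ along
  $p$ and the transpose $X \to \pw|C|$ of $U$.

  So $\trip$ is a tripos.  Let $\G = (\Set \times \E)[\trip]$, which is
  locally small because each $\trip(I,X)$ is essentially small.  Put
  $KI = \Delta(I,1)$ and $LX = \Delta(1,X)$.  Both functors are left
  exact.  Since $|\varnothing| = 0$, the algebra $\trip(\varnothing,1)$
  is trivial, and so $K\varnothing = 0$.

  We have $\trip(1,X) \eqv \Sub(X)$, so that $L$ is conservative and
  preserves first-order logic.  In particular it preserves the
  extensionality of membership, and the comparison map $L\pw X \to \pw
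  LX$ is monic.  To see that it is epic, present $\pw LX$ as a
  subquotient of some $\Delta(I,X')$.  The membership relation gives a
  predicate $(p,U)$ on $(I,X' \times X)$.  The predicate
  \[
    \exists S \in \pw X \;\, \forall x \in X.\ x \in S \leftrightarrow U(y,x',x)
  \]
  on $(I,X')$ is computed in $\Sub(|Y| \times X')$, where it is true.
  So $L$ is logical.
\end{proof}

\begin{cor}
  \label{cor:copy}
  There is a locally small topos $\G$ with a non-trivial bottleneck
  $(0,u,\prec)$ and a left exact functor $K \colon \Set \to \G$ such
  that $K\varnothing = 0$.
\end{cor}
\begin{proof}
  Closed subsets of $C$, and continuous maps between them, are coded by
  subsets of $\omega$, and so belong to $M$.  Taking underlying sets
  thus gives a functor $\St \to \M$ that preserves finite limits,
  surjections and the empty set.  The direct image $\M \to \Gl(H)$ is
  left exact.  It preserves epimorphisms because they split in $\M$,
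  and it preserves $0$ because $H$ does.  Apply prop.~\ref{prp:copy} to
  the composite.  A conservative logical functor takes the bottleneck
  of prop.~\ref{prp:glued} to a non-trivial bottleneck.
\end{proof}

\subsection{Hiding a topos in a slice}

The last step is a gluing along two functors at once, in the manner of
\cite{wraith}.

\begin{prp}
  \label{prp:hide}
  Let $\G$ be a locally small topos and $K \colon \Set \to \G$ a left
  exact functor with $K\varnothing = 0$.  Then $\G$ is a closed
  subtopos of a slice of a two-valued, locally small topos $\F$ whose
  topos of $\neg\neg$-sheaves is $\Set$.
\end{prp}
\begin{proof}
  Write $\Gamma = \G(1,-)$.  Applying $K$ to the elements of a set
  gives a natural map $\eta_I \colon I \to \Gamma KI$.  An object of
  $\F$ is a tuple
  \[
    (I,\; X,\; r \colon X \to KI,\; s \colon I \to \Gamma X)
    \qquad\text{with}\qquad \Gamma r \circ s = \eta_I
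  \]
  and a morphism is a pair of maps $I \to I'$ and $X \to X'$ that
  commute with $r$ and $s$.

  Since $K$ and $\Gamma$ are left exact, the forgetful functor $\F \to
  \Set \times \G$ creates finite limits, and it reflects isomorphisms.
  It has a right adjoint, which sends $(J,Y)$ to
  \[
    (I,\; Y \times KI,\; \pi_2,\; (j,y) \mapsto (y,\eta_I(j,y)))
    \qquad\text{where}\qquad I = J \times \Gamma Y
  \]
  Indeed, consider a morphism from $(I',X',r',s')$ into this object,
  with components $f = (f_1,f_2)$ and $h = (h_1,h_2)$.  The conditions
  on it are $f_2 = \Gamma h_1 \circ s'$, $h_2 = Kf \circ r'$, and
  $\Gamma h_2 \circ s' = \eta_I \circ f$.  The third follows from the
  second by naturality of $\eta$, so the morphism is freely determined
  by $f_1$ and $h_1$.  Thus $\F$ is the category of coalgebras for a
  left exact comonad, and is an elementary topos
  \cite[A4.2]{elephant}.  Its natural numbers object is $(\omega,N)$,
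  with $r$ and $s$ defined by recursion.

  Let $(I,X)$ be subterminal.  If $I$ is empty, then $X$ maps to
  $K\varnothing = 0$.  If not, then $X$ has a global element.  So $\F$
  is two-valued.  The left exact functor $(I,X) \mapsto I$ has the
  fully faithful right adjoint $I \mapsto (I,KI,1,\eta_I)$, which
  preserves $0$.  So $\Set$ is a dense Boolean subtopos of $\F$, and
  the only such subtopos is that of $\neg\neg$-sheaves
  \cite[A4.5]{elephant}.

  Finally, let $B$ be the object $(1,1+1)$ in which $s$ picks out the
  first summand.  That summand is a subobject $a = (1,1)$ of $B$.  An
  object over $B$ has the form $(I,X_0+X_1)$, with $s$ factoring
  through $\Gamma X_0$, and its pullback to $a$ is $(I,X_0)$.  It lies
  in the closed complement of $a$ just when $I$ and $X_0$ are terminal.
  Then $r$ and $s$ are determined and $X_1$ is arbitrary.  So the
  closed complement of $a$ in $\F/B$ is equivalent to $\G$.
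\end{proof}

\section{The main theorem}

\begin{thm}
  \label{thm:main}
  The sentence $\varphi$ holds in every topos of classical origin and
  in every topos that satisfies the axiom of multiple choice.  Its
  negation holds in a two-valued, locally small topos $\F$ whose topos
  of $\neg\neg$-sheaves is $\Set$.
\end{thm}
\begin{proof}
  The first statement follows from theorem~\ref{thm:hartogs},
  prop.~\ref{prp:amc} and theorem~\ref{thm:valid}.  For the second,
  apply prop.~\ref{prp:hide} to the topos $\G$ of
  corollary~\ref{cor:copy}, so that $\G$ is the closed complement of
  $a$ in $\F/B$.  The subterminal $u \neq 1$ of $\G$ is a subterminal
  $u' \neq 1$ of $\F/B$ above $a$.  The pair $(a,u')$ determines the
  same $\U$, $\V$ and $H$ as $(0,u)$ does.  Thus $\F/B$ has a
  non-trivial bottleneck, and $\varphi$ is not true in $\F$.  Since
  $\F$ is two-valued, it is false.
\end{proof}

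\begin{cor}
  \label{cor:nological}
  There is no logical functor from $\F$ to a non-degenerate topos of
  classical origin, to one that satisfies the axiom of multiple choice,
  or to one that is the ex/lex completion of a category with finite
  limits.
\end{cor}
\begin{proof}
  Logical functors preserve $\neg\varphi$.  An ex/lex completion has
  enough projectives, which are closed under pullback, and so it
  satisfies the axiom of multiple choice \cite[section~3]{berg}.
\end{proof}

\begin{cor}
  \label{cor:two}
  There is a non-degenerate topos that is the exact completion of its
  assemblies, but that has no logical functor to any non-degenerate
  $\B[\trip]$ with $\B$ Boolean.
\end{cor}
\begin{proof}
  The theory $\HAH + \neg\varphi$ is consistent.  Apply
  prop.~\ref{prp:assemblies} to its syntactic topos.
\end{proof}

\begin{cor}
  \label{cor:free}
  The axiom of multiple choice is not conservative over $\HAH$, even if
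  the latter is extended by the double-negation translations of all
  true sentences of higher-order arithmetic.  The free topos is not a
  Hartogs topos, and does not satisfy the axiom of multiple choice.
\end{cor}
\begin{proof}
  The translations hold in $\F$, because its $\neg\neg$-sheaves are the
  sets.  If the free topos were Hartogs then it would satisfy
  $\varphi$, and hence so would $\F$.
\end{proof}

\chapter{Conclusions and future work}
\label{cha:conclusions}

\section{Recapitulation and comparison with existing work}

We have established three things:
\begin{itemize}
\item Hartogs' lemma has a positive form that survives sheaf
  constructions and realizability over any classical base.
\item That form has a consequence in higher-order arithmetic whose
  negation is consistent.  So those constructions are incomplete as a
  method for proving consistency.
\item Exact completion of assemblies is complete in this sense, and is
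  therefore strictly more general than the tripos-to-topos construction
  over a Boolean base.
\end{itemize}

\subsection{Triposes}

Pitts \cite{pitts} showed that the partial equivalence relations of a
first-order hyperdoctrine form a topos exactly when it satisfies a
comprehension axiom, of which the generic predicate is a Skolemized
form.  Frey and Streicher \cite{fs} identify such hyperdoctrines over a
topos $\B$ with the left exact functors $F \colon \B \to \E$ for which
every object of $\E$ is a subquotient of some $FI$.  They give examples
that have no generic predicate, but the toposes in those examples are
Grothendieck toposes.  In the topos of corollary~\ref{cor:two}, the
inclusion of the $\neg\neg$-sheaves is a functor of this kind.  There a
generic predicate cannot be recovered by changing the functor, by
changing the Boolean base, or by passing to a logical extension.  So
over classical bases the Skolemization has logical consequences.

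Every topos admits a surjection from a Boolean one, and so is the
category of coalgebras for a left exact comonad on a Boolean topos
\cite[A4.5]{elephant}.  Our result shows that this operation, of which
gluing is a special case, cannot be simulated by sheaves and triposes.

\subsection{Ordinals and weak choice}

Bauer and Lumsdaine \cite{bl} study the supply of \emph{trichotomous}
ordinals in a topos.  In $\Eff$ these all embed in a single object, so
that Hartogs' lemma fails for them.  By prop.~\ref{prp:tripos} it holds
again once trichotomy is dropped, the witnesses being the classical
ordinals regarded as $\neg\neg$-sheaves.

The axiom of multiple choice was introduced by Moerdijk and Palmgren
\cite{mp} as a choice principle that is stable under taking sheaves.
Its weak form was shown to be independent of ZF by van den Berg
\cite{berg}, using large cardinals, and to fail in a well-pointed topos
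by Roberts \cite{roberts}.  Those failures concern unboundedly many
covers, and a logical functor need not preserve them.  The failure in
$\F$ is witnessed by one sentence, and so persists in every
non-degenerate logical extension.

\section{Future directions}

Our counterexample depends on the universe $M$ having few ordinals.  It
therefore says nothing about intuitionistic set theory with Collection,
whose Boolean subtoposes have tall extensions in abundance.  We do not
know whether every sentence of $\HAH$ that is consistent with IZF has a
non-degenerate model of classical origin.

Nor do we know whether Hartogs relations are the only obstruction.
Does every small Hartogs topos have a conservative logical functor to a
topos of classical origin?  If so, the definition of a Hartogs topos
would axiomatize the higher-order logic of sheaves and realizability.

\end{document}
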